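\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\TAC}{\mathsf{TAC}}
\newcommand{\SAC}{\mathsf{SAC}}
\newcommand{\TCAC}{\mathsf{CAC\ for\ trees}}
\newcommand{\SHER}{\mathsf{SHER}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RRT}{\mathsf{RRT}^2_2}
\newcommand{\RAN}{2\mbox{-}\mathsf{RAN}}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
\newcommand{\CS}{\mathsf{C}\Sigma^0_2}
\newcommand{\coRT}{\mathsf{coRT}^2_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}

\title{Conservation and lowness for CAC for trees}
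\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
$\TCAC$ says that an infinite tree of finite sequences of integers always contains an infinite path or an infinite antichain. Cervelle, Gaudelier and Patey decomposed it into the tree antichain theorem $\TAC$ and the bounding scheme $\BS$, and showed that $\TAC$ does not imply $\BS$. We prove that $\TAC$ adds no first-order strength at all: it is $\Pi^1_1$-conservative over $\RCA$. We also construct a computable tree with no low infinite path and no low infinite antichain. This answers two of their questions. Finally, we derive $\TAC$ from the rainbow Ramsey theorem for pairs using only $\Sigma^0_1$-induction.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the strength of the chain-antichain theorem restricted to trees. We measure it in two ways: by the arithmetical statements that it proves over the base theory $\RCA$ of reverse mathematics, and by the complexity of the solutions to its computable instances. We refer to Simpson~\cite{simpson} and Soare~\cite{soare} for background. Recall that a theory is \textbf{$\Pi^1_1$-conservative} over $\RCA$ if its $\Pi^1_1$ consequences are already provable in $\RCA$, and that a set $A$ is \textbf{low} if $A'\leqslant_T\emptyset'$.

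\subsection{Antichain theorems for trees}

A set $X\subseteq 2^{<\NN}$ is \textbf{completely branching} if $\sigma\cdot 0\in X\iff\sigma\cdot 1\in X$ for every string $\sigma$.

\begin{definition}\
\begin{itemize}
\item $\TCAC$: in each infinite tree $T\subseteq\NN^{<\NN}$ there is an infinite path or an infinite antichain.
\item $\TAC$: in each infinite completely branching c.e.\ tree $T\subseteq 2^{<\NN}$ there is an infinite antichain.
\item $\SAC$: in each infinite completely branching set $S\subseteq 2^{<\NN}$ there is an infinite antichain.
\end{itemize}
\end{definition}

The first statement goes back to Binns et al.~\cite{binns}. The second is due to Conidis (see~\cite{cgp}), and the third to Cervelle, Gaudelier and Patey~\cite{cgp}. The latter authors related all three to $\SHER$, the restriction of Ramsey's theorem for pairs to semi-hereditary colorings~\cite{dorais}. We use the following results of theirs.

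\begin{theorem}[{\cite[Theorem 2.5, Section 6, Lemmas 2.12 and 3.1]{cgp}}]\label{cgp}
The following are provable in $\RCA$.
\begin{itemize}
\item[(1)] $\TCAC$, $\SHER$ and $\TAC+\BS$ are equivalent.
\item[(2)] $\TAC$ and $\SAC$ are equivalent.
\item[(3)] An infinite completely branching set contains antichains of every finite size.
\end{itemize}
\end{theorem}

\subsection{Main results}

\emph{First-order part.} The statement $\TCAC$ implies $\BS$, and it is $\Pi^1_1$-conservative over $\RCA+\BS$ because the full chain-antichain theorem is~\cite{csy}. The situation for $\TAC$ was left open~\cite[Question 8.1]{cgp}. By \cite[Proposition 3.7]{cgp}, $\TAC$ follows from $\RAN$, the existence of 2-random sets. Together with the work of Belanger et al.~\cite{bcwwy}, this bounds its first-order part by a weak pigeonhole principle for $\Sigma_2$ injections, which is the best earlier bound that we know. This route cannot lead down to $\RCA$. Indeed, Conidis and Slaman~\cite{cs} showed that $\RAN$ implies the rainbow Ramsey theorem for pairs $\RRT$, and that $\RRT$ implies the cardinality scheme $\CS$, which $\RCA$ does not prove. We obtain the optimal bound by forcing.

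\begin{theorem}\label{main-cons}
Every countable model of $\RCA$ extends to a countable model of $\RCA+\TAC$ with the same first-order part. Hence $\RCA+\TAC$ is $\Pi^1_1$-conservative over $\RCA$, and its first-order part is $\mathsf{I}\Sigma_1$.
\end{theorem}

So in the decomposition of Theorem~\ref{cgp}(1), one factor is true in every $\omega$-model, and the other has no first-order content beyond the base theory.

\emph{Lowness.} Binns et al.~\cite[Theorem 6.4]{binns} built, for each low set $L$, a computable instance of $\TCAC$ with no $L$-computable solution. This was extended in \cite[Theorem 5.1]{cgp} to any uniformly $\Delta^0_2$ sequence of potential solutions. The low sets do not form such a sequence, and \cite[Question 8.2]{cgp} asks whether low solutions always exist. They do for stable trees~\cite[Corollary 7.5]{cgp}. We show that they do not in general.

\begin{theorem}\label{main-low}
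There is a computable instance of $\TAC$ with no low solution. The same holds for $\TCAC$.
\end{theorem}

The closest earlier result of this kind is the $\Delta^0_2$ set of Downey, Hirschfeldt, Lempp and Solomon~\cite{dhls}, which has no infinite low subset in it or in its complement. Their instance is stable, whereas ours cannot be. Theorem~\ref{main-low} also tells exactly which of the restrictions $\coRT(p)$ of Ramsey's theorem, studied in \cite{lp}, admit low solutions (Corollary~\ref{patterns}).

\emph{Diagonal non-computability.} Le Hou\'erou and Patey~\cite{lp} proved that every function which is diagonally non-computable (DNC) relative to $\emptyset'$ computes a homogeneous set for every computable coloring avoiding a separable permutation. This covers $\TCAC$, and so answers \cite[Question 8.3]{cgp}. By a theorem of Miller (see~\cite{rainbow}), it follows that $\RRT$ implies $\TAC$ in $\omega$-models. Our last result complements theirs, and its only point is the base theory.

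\begin{theorem}\label{main-rrt}
$\RCA\vdash\RRT\implies\TAC$.
\end{theorem}

\subsection{Notation}

We write $\sigma\preccurlyeq\tau$ when $\sigma$ is a prefix of $\tau$, $\sigma\prec\tau$ when it is a proper prefix, and $\sigma\bot\tau$ when the two are incomparable. The empty string is $\varepsilon$. Binary strings are identified with their ranks in the length-lexicographic order, so shorter strings are smaller numbers. In $\RCA$, ``infinite'' means unbounded and ``finite'' means coded by a number.

Flipping the last bit of each member of a chain of non-empty strings gives an antichain. Hence an infinite chain in a completely branching set computes an infinite antichain of that set.

For $R\subseteq 2^{<\NN}$ and a finite set of strings $E$, let
\[R/E=\{\tau\in R\mid \forall\sigma\in E,\ |\tau|>|\sigma|\land\tau\bot\sigma\}.\]
For $|\tau|>|\sigma|$, the relation $\tau\bot\sigma$ does not depend on the last bit of $\tau$. So if $R$ is completely branching, then so is $R/E$.

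\subsection{Organization of the paper}

Theorems~\ref{main-cons}, \ref{main-low} and~\ref{main-rrt} are proved in Sections~\ref{sect:cons}, \ref{sect:low} and~\ref{sect:rrt} respectively, and the three proofs are independent. Section~\ref{sect:conclu} lists some remaining questions.

\section{The first-order part of $\TAC$}\label{sect:cons}

In this section, we add an infinite antichain to a model of $\RCA$ while preserving $\Sigma^0_1$-induction. The general scheme is the one used by Harrington for $\WKL$ (see \cite[Section IX.2]{simpson}) and by Cholak, Jockusch and Slaman for $\mathsf{COH}$~\cite[Section 9]{cjs}. Our conditions carry a small family of sets to be avoided, an idea borrowed from bushy tree forcing~\cite{km}.

The difficulty is that extendibility of a finite antichain is a $\Pi^0_2$ property, on which we have no induction. We therefore use a $\Sigma^0_1$ notion of bigness which guarantees that some witness is extendible, without telling which one.

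\begin{definition}
A \textbf{reservoir} is an infinite completely branching set. Two finite sets of strings $E$ and $E'$ are \textbf{separated} if $\sigma\bot\tau$ for all $\sigma\in E$ and $\tau\in E'$. A finite sequence, or array, of finite antichains is \textbf{separated} if any two terms in distinct positions are separated. The empty antichain may occur several times.
\end{definition}

\begin{lemma}[$\RCA$]\label{split}
If $R$ is a reservoir and $V,V'$ are separated finite sets, then $R/V$ or $R/V'$ is a reservoir.
\end{lemma}
\begin{proof}
No string extends both a member of $V$ and a member of $V'$. So $(R/V)\cup(R/V')$ contains every sufficiently long string of $R$, and one of the two sets is unbounded.
\end{proof}

A \textbf{$\Sigma^0_1$ family} is a collection of finite sets of strings defined by a $\Sigma^0_1$ formula, possibly with parameters.

\begin{definition}
Let $F$ be a finite set of strings and $R$ a reservoir. A $\Sigma^0_1$ family $\B$ is \textbf{$k$-big over $(F,R)$} if there is a separated sequence $(E_i)_{i<k}$ of finite antichains included in $R$ such that $F\cup E_i\in\B$ for every $i<k$. Otherwise it is \textbf{$k$-small over $(F,R)$}.
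\end{definition}

By $\Sigma^0_1$-bounding, being $k$-big is a $\Sigma^0_1$ property. If $\B$ is $k$-small over $(F,R)$, then $F\notin\B$, as otherwise we could take every $E_i$ empty.

The next lemma is the combinatorial core of the proof. One would like to choose the sets $D_i$ one after the other, each time leaving an infinite remainder, but this would be a $\Pi^0_2$-induction. Instead we keep many options for each $D_i$, and give up half of them at each step.

\begin{lemma}[$\RCA$]\label{amalg}
Let $R$ be a reservoir and let $(\W_i)_{i<k}$ be uniformly $\Sigma^0_1$ families of finite antichains. Suppose that for every $i<k$, every $n$ and every reservoir $R'\subseteq R$, there is a separated sequence of $n$ members of $\W_i$ included in $R'$. Then there is a separated sequence $(D_i)_{i<k}$ of subsets of $R$ with $D_i\in\W_i$ for every $i<k$.
\end{lemma}
\begin{proof}
We prove by induction on $j\leqslant k$ that there is a separated array
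\[(D_{i,m}\mid i<j,\ m<2^{k-j})\]
of subsets of $R$ such that $D_{i,m}\in\W_i$ for all $i$ and $m$. This statement is $\Sigma^0_1$. It is trivial for $j=0$, and for $j=k$ it is the conclusion.

Suppose we have such an array for some $j<k$, and let $n=2^{k-j-1}$. Let $V$ be the union of the sets in the first $n$ columns, and $V'$ the union of those in the last $n$ columns. Then $V$ and $V'$ are separated. By Lemma~\ref{split}, after exchanging the two halves if necessary, $R/V$ is a reservoir. By hypothesis, there is a separated sequence of $n$ members of $\W_j$ included in $R/V$. Keep the first $n$ columns and add this sequence as row $j$. The result is an array for $j+1$.
\end{proof}

\begin{lemma}[$\RCA$]\label{extend}
Let $\B$ be a $\Sigma^0_1$ family which is $k$-small over $(F,R)$, and let $(E_i)_{i<2k}$ be a separated sequence of finite antichains included in $R$. Then there are $i<2k$, a reservoir $R'\subseteq R/E_i$ and a number $k'$ such that $\B$ is $k'$-small over $(F\cup E_i,R')$.
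\end{lemma}
\begin{proof}
By Lemma~\ref{split}, after exchanging the two halves of the sequence if necessary, $R_0=R/\bigcup_{i<k}E_i$ is a reservoir. For $i<k$, let $\W_i$ be the family of finite antichains $D$ such that $F\cup E_i\cup D\in\B$.

If the conclusion fails, then $R_0$ and $(\W_i)_{i<k}$ satisfy the hypothesis of Lemma~\ref{amalg}. We obtain a separated sequence $(D_i)_{i<k}$ of subsets of $R_0$ with $D_i\in\W_i$. By the choice of $R_0$, each $D_j$ is separated from each $E_i$ with $i<k$. Thus $(E_i\cup D_i)_{i<k}$ is a separated sequence of antichains included in $R$. It shows that $\B$ is $k$-big over $(F,R)$, a contradiction.
\end{proof}

We can now add a solution to one instance of $\SAC$.

\begin{proposition}\label{onestep}
Let $\M=(M,\mathcal{S})$ be a countable model of $\RCA$, and let $S\in\mathcal{S}$ be an infinite completely branching set. There is an unbounded antichain $G\subseteq S$ such that $(M,\mathcal{S}\cup\{G\})$ satisfies $\Sigma^0_1$-induction.
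\end{proposition}
\begin{proof}
All the notions above are interpreted in $\M$.

\textbf{Conditions.} A condition is a triple $(F,R,\B)$, where $F\subseteq S$ is a finite antichain, $R\subseteq S/F$ is a reservoir in $\mathcal{S}$, and $\B$ is a $\Sigma^0_1$ family which is $k$-small over $(F,R)$ for some $k\in M$. A condition $(F',R',\B')$ extends $(F,R,\B)$ if
\[F\subseteq F'\subseteq F\cup R,\qquad R'\subseteq R,\qquad \B'\supseteq\B.\]
In that case $F$ is an initial segment of $F'$, and $F'\notin\B$. The triple $(\emptyset,S,\emptyset)$ is a condition. In Lemma~\ref{extend}, if $(F,R,\B)$ is a condition, then $(F\cup E_i,R',\B)$ is a condition extending it.

Let $\psi(G,x)$ be a $\Sigma^0_1$ formula with parameters in $\M$. Write it as $\exists u\,\theta(G,x,u)$ with $\theta$ bounded, and let $t(x,u)$ be a term bounding the numbers whose membership in $G$ is queried by $\theta$. For a finite set $E$, let $\psi^*(E,x)$ be the $\Sigma^0_1$ formula
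\[E\neq\emptyset\ \land\ \exists u\,\big(t(x,u)<\max E\land\theta(E,x,u)\big).\]

\textbf{Claim 1.} \emph{For every $b\in M$, every condition $(F,R,\B)$ has an extension $(F',R',\B')$ with $\max F'>b$.}

Say $\B$ is $k$-small over $(F,R)$. The strings of $R$ of length greater than $b$ form a reservoir, which contains an antichain of size $2k$ by Theorem~\ref{cgp}(3). Apply Lemma~\ref{extend} to the corresponding $2k$ singletons.

\textbf{Claim 2.} \emph{For every $\psi$ and every $a\in M$, every condition $(F,R,\B)$ has an extension $(F',R',\B')$ such that, for some $j\leqslant a+1$:}
\begin{itemize}
\item[(i)] \emph{$\B'$ contains every $E$ such that $\exists x<j,\ \psi^*(E,x)$;}
\item[(ii)] \emph{either $j=a+1$, or $\psi^*(F',j)$ holds.}
\end{itemize}

Say $\B$ is $k$-small over $(F,R)$, and let
\[\B_j=\B\cup\{E\mid\exists x<j,\ \psi^*(E,x)\}.\]
The statement ``$\B_j$ is $2^jk$-small over $(F,R)$'' is $\Pi^0_1$ in $j$, and holds for $j=0$. If it holds for $j=a+1$, take the extension $(F,R,\B_{a+1})$.

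Otherwise, by $\Pi^0_1$-induction in $\M$, it holds for some $j\leqslant a$ and fails for $j+1$. Let $(E_i)_{i<2^{j+1}k}$ witness that $\B_{j+1}$ is $2^{j+1}k$-big over $(F,R)$. Lemma~\ref{extend}, applied to $\B_j$ and this sequence, gives a condition $(F\cup E_i,R',\B_j)$ extending $(F,R,\B)$. Since it is a condition, $F\cup E_i\notin\B_j$. But $F\cup E_i\in\B_{j+1}$, so $\psi^*(F\cup E_i,j)$ holds. This proves the claim.

\textbf{Construction.} As $\M$ is countable, there is a sequence of conditions $(F_n,R_n,\B^n)_{n\in\omega}$, each extending the previous one, in which Claim 1 is applied to every $b$ and Claim 2 to every pair $(\psi,a)$. Let $G=\bigcup_n F_n$.

\textbf{Verification.} The set $G$ is an unbounded antichain included in $S$, and each $F_n$ is an initial segment of $G$. Hence $\psi(G,x)$ holds iff $\psi^*(F_n,x)$ holds for some $n$, iff it holds for all large $n$.

Suppose $\psi(G,a)$ holds, and let $(F',R',\B')$ and $j$ be given by the application of Claim 2 to $(\psi,a)$. For all large $n$ we have $F_n\notin\B'$, so by (i), $\psi(G,x)$ fails for every $x<j$. In particular $j\leqslant a$, so $\psi(G,j)$ holds by (ii). Thus $j$ is the least $x$ such that $\psi(G,x)$. So $(M,\mathcal{S}\cup\{G\})$ satisfies the least number principle for $\Sigma^0_1$ formulas, which is equivalent to $\Sigma^0_1$-induction.
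\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-cons}]
In Proposition~\ref{onestep}, the sets which are $\Delta^0_1$-definable over $(M,\mathcal{S}\cup\{G\})$ form a countable model of $\RCA$ with first-order part $M$ \cite[Lemma IX.1.8]{simpson}. Iterate this $\omega$ times, so that every instance of $\SAC$ appearing along the way is eventually treated. The union of the chain satisfies $\RCA+\SAC$, hence $\TAC$ by Theorem~\ref{cgp}(2).

If a $\Pi^1_1$ sentence is not provable in $\RCA$, then it fails in a countable model of $\RCA$. It still fails in any extension with the same first-order part, so it is not provable in $\RCA+\TAC$. Finally, the first-order part of $\RCA$ is $\mathsf{I}\Sigma_1$ \cite[Section IX.1]{simpson}.
\end{proof}

\begin{corollary}
$\RCA+\WKL+\mathsf{COH}+\TAC$ is $\Pi^1_1$-conservative over $\RCA$. In particular, it does not prove $\CS$.
\end{corollary}
\begin{proof}
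Every countable model of $\RCA$ extends, with the same first-order part, to a countable model of $\RCA+\WKL$ \cite[Section IX.2]{simpson}, and to one of $\RCA+\mathsf{COH}$ \cite[Section 9]{cjs}. Alternate these extensions with that of Theorem~\ref{main-cons}, and take the union.
\end{proof}

\section{An instance with no low solution}\label{sect:low}

Let $(W_i)_{i\in\NN}$ be the standard enumeration of the c.e.\ sets of binary strings. A set $A$ is \textbf{semilow} if $\{i\mid W_i\cap A\neq\emptyset\}\leqslant_T\emptyset'$. This index set is c.e.\ in $A$, so every low set is semilow. We prove the following stronger form of Theorem~\ref{main-low}.

\begin{theorem}\label{semilow}
There is an infinite completely branching c.e.\ tree $T\subseteq 2^{<\NN}$ in which every semilow antichain is finite.
\end{theorem}

Fix uniformly computable total functions $g_e:\NN^2\to 2$ such that every $\Delta^0_2$ set is of the form $\lim_s g_e(\cdot,s)$. We say that $e$ \textbf{describes} $A$ if, for every $i$, the limit $\lim_s g_e(i,s)$ exists, and equals $1$ exactly when $W_i\cap A\neq\emptyset$. Every semilow set is described by some $e$. Fix also a computable function $\iota$ with $W_{\iota(\sigma)}=\{\sigma\}$.

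\medskip
\textbf{Idea.} As in \cite{binns,cgp}, an antichain $A$ is defeated by finding some $\sigma\in A$ and making the tree grow only above $\sigma$. A strategy $\alpha$ collects candidates for $\sigma$, and asks $g_e$ whether $A$ contains one of them. This use of the recursion theorem is Robinson's low guessing technique (see~\cite{soare}).

When $g_e$ describes no set, $\alpha$ may make the tree grow above infinitely many candidates, and each of them may be visited infinitely often. We do not try to prevent this. Each candidate $\sigma$ has its own lower priority strategy $\alpha\cdot\sigma$, which takes care of the growth above $\sigma$. One more strategy, $\alpha\cdot *$, ensures that only finitely many candidates matter for a given antichain. To this end, it is held responsible for the growth above $\sigma$, which is charged to the earlier stage that gave rise to $\sigma$. There will be no true path and no initialization.

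\medskip
\textbf{Strategies.} An \textbf{outcome} is either the symbol $*$ or a binary string. A \textbf{strategy} is a finite sequence of outcomes. Each strategy $\alpha$ enumerates a set $C_\alpha$ of \textbf{candidates}. By the recursion theorem, we may use in the construction a computable function $q$ such that $W_{q(\alpha)}=C_\alpha$.

We start with $T_0=\{\varepsilon\}$. At stage $s$ we define an infinite sequence of outcomes $\delta_s$, choose a leaf $\lambda_s$ of $T_s$, and let
\[T_{s+1}=T_s\cup\{\lambda_s\cdot 0,\lambda_s\cdot 1\}.\]
These two nodes are \textbf{created} at stage $s$. Then $T=\bigcup_s T_s$ is an infinite completely branching c.e.\ tree. We call $s$ an \textbf{$\alpha$-stage} if $\alpha$ is a prefix of $\delta_s$, and then $\delta_s(|\alpha|)$ is the \textbf{outcome of $\alpha$ at $s$}.

\medskip
\textbf{Charging.} Each strategy $\alpha$ has a partial function $\pi_\alpha$ from $T-\{\varepsilon\}$ to the $\alpha$-stages, defined by recursion on $|\alpha|$. For the empty strategy, $\pi_{\langle\rangle}(\tau)$ is the stage at which $\tau$ is created. Suppose $\pi_\alpha(\tau)=t$.
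\begin{itemize}
\item If the outcome of $\alpha$ at $t$ is $*$, let $\pi_{\alpha\cdot *}(\tau)=t$.
\item If it is a string $\sigma$, let $\pi_{\alpha\cdot\sigma}(\tau)=t$ and $\pi_{\alpha\cdot *}(\tau)=\pi_\alpha(\sigma)$.
\end{itemize}
In all other cases $\pi_{\alpha\cdot o}(\tau)$ is undefined.

In the second clause, the construction will guarantee that $\sigma\in C_\alpha\cap T_t$, and that $\pi_\alpha(\sigma)$ is defined and is an $\alpha\cdot *$-stage. It follows that if $\tau$ is created at stage $u$, then $\pi_\alpha(\tau)\leqslant u$ whenever it is defined. Moreover, whether it is defined, and its value, can be computed from the construction up to stage $u$.

\medskip
\textbf{Construction.} At stage $s$, consider $e=0,\dots,s-1$ in turn, and let $\alpha$ be the sequence of the first $e$ values of $\delta_s$.
\begin{itemize}
\item[(1)] If $g_e(q(\alpha),s)=1$ and some $\sigma$ already in $C_\alpha$ satisfies $g_e(\iota(\sigma),s)=1$, let $\delta_s(e)$ be the least such $\sigma$.
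\item[(2)] Otherwise, let $\delta_s(e)=*$. Enumerate into $C_\alpha$ every $\tau\in T_s$ such that $\pi_\alpha(\tau)$ is defined and $\alpha$ had outcome $*$ at every $\alpha$-stage $t$ with $\pi_\alpha(\tau)\leqslant t<s$.
\end{itemize}
For $e\geqslant s$, let $\delta_s(e)=*$. Let $b_s$ be the last binary string occurring in $\delta_s$, or $\varepsilon$ if there is none. Let $\lambda_s$ be the leftmost leaf of $T_s$ with $b_s\preccurlyeq\lambda_s$.

Clause (2) gives the guarantee announced above.

\medskip
\textbf{Verification.} We first check that the nodes charged to a stage lie above the leaf chosen at that stage.

\begin{lemma}\label{above}\
\begin{itemize}
\item[(a)] If a binary string $\sigma$ occurs in $\delta_s$, then $\sigma\preccurlyeq\lambda_s$.
\item[(b)] If $\pi_\alpha(\tau)=t$, then $\lambda_t\prec\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed by induction on $s$. Assuming (a) for all stages before $s$, we prove (b) for all $\tau\in T_s$, and then (a) for $s$.

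For (b), we use induction on $|\alpha|$. The case of the empty strategy is clear. When passing from $\alpha$ to $\alpha\cdot o$, the value can change only if $o=*$ and the outcome of $\alpha$ at $t=\pi_\alpha(\tau)$ is a string $\sigma$. The new value is then $t'=\pi_\alpha(\sigma)$. Since $t<s$ and $\sigma\in T_s$, the induction hypotheses give $\lambda_{t'}\prec\sigma\preccurlyeq\lambda_t\prec\tau$.

For (a), the claim is clear for $b_s$. Let $\beta$ be the strategy whose outcome at $s$ is the last string of $\delta_s$, and let $\sigma$ occur in $\beta$. As $b_s\in C_\beta\cap T_s$, the stage $t=\pi_\beta(b_s)$ is a $\beta$-stage before $s$. So $\sigma$ occurs in $\delta_t$, and $\sigma\preccurlyeq\lambda_t\prec b_s\preccurlyeq\lambda_s$.
\end{proof}

For $A\subseteq T$, write $\pi_\alpha[A]$ for the set of values taken by $\pi_\alpha$ on $A$.

\begin{lemma}\label{base}
Let $A\subseteq T$ be an antichain described by $e$. If $|\alpha|=e$, then $\pi_\alpha[A]$ is finite.
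\end{lemma}
\begin{proof}
We may assume that there are infinitely many $\alpha$-stages.

Suppose first that $A\cap C_\alpha=\emptyset$. Then $g_e(q(\alpha),s)=0$ for all large $s$, so there is $m$ such that $\alpha$ has outcome $*$ at every $\alpha$-stage $s\geqslant m$. Every node $\tau$ with $\pi_\alpha(\tau)\geqslant m$ is eventually enumerated into $C_\alpha$ by clause (2), and is therefore not in $A$. So $\pi_\alpha[A]$ is bounded by $m$.

Suppose now that $A\cap C_\alpha\neq\emptyset$. Then clause (1) applies at every large $\alpha$-stage, so $C_\alpha$ is finite. Hence the values $g_e(\iota(\sigma),s)$ for $\sigma\in C_\alpha$ are eventually all correct, and at every large $\alpha$-stage $t$ the outcome of $\alpha$ is $\sigma=\min(A\cap C_\alpha)$. If $\pi_\alpha(\tau)=t$ for such a $t$, then $\sigma\preccurlyeq\lambda_t\prec\tau$ by Lemma~\ref{above}. As $A$ is an antichain containing $\sigma$, we get $\tau\notin A$.
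\end{proof}

The next lemma makes no assumption on $A$ or on the behavior of $g_{|\alpha|}$.

\begin{lemma}\label{step}
Let $A\subseteq T$. If $\pi_{\alpha\cdot o}[A]$ is finite for every outcome $o$, then $\pi_\alpha[A]$ is finite.
\end{lemma}
\begin{proof}
For a stage $p$, let $O_p$ be the set of strings $\sigma$ which are the outcome of $\alpha$ at some stage and satisfy $\pi_\alpha(\sigma)=p$. We claim that $O_p$ is finite. If it is non-empty, then $\alpha$ has an outcome other than $*$ at some stage $m>p$. From stage $m$ on, clause (2) never enumerates into $C_\alpha$ a node $\tau$ with $\pi_\alpha(\tau)=p$. Thus $O_p\subseteq T_m$.

Let $P=\pi_{\alpha\cdot *}[A]$, and let $\tau\in A$ with $\pi_\alpha(\tau)=t$. If the outcome of $\alpha$ at $t$ is $*$, then $t\in P$. If it is a string $\sigma$, then $\pi_\alpha(\sigma)=\pi_{\alpha\cdot *}(\tau)\in P$ and $t\in\pi_{\alpha\cdot\sigma}[A]$. Therefore
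\[\pi_\alpha[A]\ \subseteq\ P\cup\bigcup_{p\in P}\ \bigcup_{\sigma\in O_p}\pi_{\alpha\cdot\sigma}[A],\]
and the right-hand side is a finite union of finite sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semilow}]
Let $A\subseteq T$ be a semilow antichain, described by $e$. By Lemmas~\ref{base} and~\ref{step} and downward induction on $|\alpha|$, the set $\pi_\alpha[A]$ is finite whenever $|\alpha|\leqslant e$. For the empty strategy, this says that the nodes of $A$ are created at finitely many stages. So $A$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-low}]
The tree $T$ of Theorem~\ref{semilow} has no low infinite antichain. Since it is completely branching, it has no low infinite chain either.

To get a computable tree, we label the nodes by their stages, as in \cite[Proposition 2.9]{cgp}. Replace each $\sigma\in T$ by the string of the same length whose $j$-th entry codes $\sigma(j)$ together with the stage at which the prefix of $\sigma$ of length $j+1$ is created. These strings form a computable subtree of $\NN^{<\NN}$, computably isomorphic to $T$. Any of its infinite paths or antichains computes an infinite chain or antichain of $T$, and so is not low.
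\end{proof}

A tree is \textbf{stable} if each node is comparable with almost all nodes or incomparable with almost all nodes. The stable ascending descending sequence principle $\SADS$ implies $\TCAC$ for stable trees over $\RCA$ \cite[Proposition 7.3]{cgp}.

\begin{corollary}
$\RCA+\WKL+\SADS\nvdash\TAC$. In particular, the restriction of $\TCAC$ to stable trees is strictly weaker than $\TCAC$, even in $\omega$-models.
\end{corollary}
\begin{proof}
Every instance of $\WKL$ or of $\SADS$ has a solution which is low relative to it, by \cite{js} and \cite[Theorem 2.11]{hs}. Iterating gives an $\omega$-model of $\RCA+\WKL+\SADS$ containing only low sets. By Theorem~\ref{main-low}, it does not satisfy $\TAC$.
\end{proof}

We end this section with an application to forbidden patterns. A \textbf{pattern} is a function $p:[\ell]^2\to 2$ with $\ell\geqslant 1$. Given $f:[\NN]^2\to 2$, a set $D$ \textbf{avoids} $p$ if it contains no $a_0<\dots<a_{\ell-1}$ with $f(a_x,a_y)=p(x,y)$ for all $x<y<\ell$. Following \cite{lp}, $\coRT(p)$ is Ramsey's theorem for pairs and two colors, restricted to the colorings for which $\NN$ avoids $p$.

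\begin{corollary}\label{patterns}
For every pattern $p$, the following are equivalent:
\begin{itemize}
\item[(1)] $p(x,y)=p(x,z)$ for all $x<y<z<\ell$;
\item[(2)] every computable instance of $\coRT(p)$ has a computable solution;
\item[(3)] every computable instance of $\coRT(p)$ has a low solution.
\end{itemize}
\end{corollary}
\begin{proof}
$(1)\implies(2)$. This follows from the work of Mimouni and Patey on joins of patterns (see \cite[Section 2]{lp}), and we recall the argument. Fix a computable $f$. We show by induction on $\ell$ that every infinite computable set $D$ avoiding $p$ has an infinite computable homogeneous subset. For $\ell=1$ there is no such $D$. For $\ell>1$, let $c=p(0,1)$. If for some $a\in D$ the set $\{b\in D\mid b>a\land f(a,b)=c\}$ is infinite, then it avoids $p$ with its first point deleted, and the induction hypothesis applies. Otherwise each $a\in D$ has color $1-c$ with almost all elements of $D$, and we build a homogeneous set greedily.

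$(2)\implies(3)$ is immediate.

$(3)\implies(1)$. Suppose $p(x,y)\neq p(x,z)$ for some $x<y<z$, and let $i=p(y,z)$. List the tree $T$ of Theorem~\ref{semilow} as $\tau_0,\tau_1,\dots$ in order of creation. For $m<n$, let $f(m,n)=i$ if $\tau_m\prec\tau_n$, and $f(m,n)=1-i$ otherwise. If $m<n<r$ and $f(n,r)=i$, then $\tau_m\prec\tau_n\iff\tau_m\prec\tau_r$, so $f(m,n)=f(m,r)$. Hence $f$ is a computable instance of $\coRT(p)$. Any infinite homogeneous set computes an infinite chain or antichain of $T$, so it is not low.
\end{proof}

\section{$\TAC$ and the rainbow Ramsey theorem}\label{sect:rrt}

The statement $\RRT$ says that if $c:[\NN]^2\to\NN$ uses each color at most twice, then $c$ is injective on $[H]^2$ for some infinite set $H$, called a \textbf{rainbow}. We use it through the following form of Miller's theorem (see~\cite{rainbow}), whose proof we recall.

\begin{lemma}[Miller, $\RCA+\RRT$]\label{miller}
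Let $\varphi(e,v)$ be a $\Sigma^0_2$ formula which, for each $e$, holds of at most one $v$. There is a function $f$ such that $\neg\varphi(e,f(e))$ for every $e$.
\end{lemma}
\begin{proof}
Write $\varphi(e,v)$ as $\exists u\forall w\,\theta(e,v,u,w)$ with $\theta$ bounded. Let $v_{e,s}$ be the first coordinate of the least pair $\langle v,u\rangle<s$ such that $\forall w<s,\ \theta(e,v,u,w)$, if there is one. If $\varphi(e,v)$ holds, then $v_{e,s}=v$ for all large $s$, by the $\Pi^0_1$ least number principle and $\Sigma^0_1$-bounding.

For each $s$, consider $e=0,\dots,s-1$ in turn. If $v_{e,s}$ codes a set of $2e+2$ numbers below $s$, select two of them, $x$ and $y$, which were not selected for this $s$ and a smaller $e$. Give $\{x,s\}$ and $\{y,s\}$ the same color. Apart from these coincidences, all colors are distinct.

Let $H$ be an infinite rainbow, and let $f(e)$ code its first $2e+2$ elements. If $\varphi(e,f(e))$ held, then any large $s\in H$ would give two pairs in $[H]^2$ with the same color.
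\end{proof}

As in \cite[Proposition 3.11]{cgp}, we use $f$ to avoid one bad element in each of a sequence of finite antichains. To dispense with a computable bound on $f$, we use a case distinction in the spirit of the ``high or DNC'' dichotomy of \cite{kms}; the resulting computability-theoretic statement is contained in \cite{lp}. The natural proof that the process never stops is a $\Pi^0_2$-induction. We avoid it by using a notion of badness which is also meaningful for finite sets.

\begin{definition}
A string $\sigma$ \textbf{dominates} a set of strings $R$ if there is $z\in R$ such that $\sigma\preccurlyeq y$ for every $y\in R$ with $y\geqslant z$.
\end{definition}

This is a $\Sigma^0_2$ property. At most one member of an antichain dominates $R$, since for two dominating strings the larger of the two witnesses extends both.

\begin{proof}[Proof of Theorem~\ref{main-rrt}]
By Theorem~\ref{cgp}(2), it suffices to find an infinite antichain in a given infinite completely branching set $S$. For $\rho\in S$, let $t(\rho)$ be the least proper extension of $\rho$ in $S$, seen as a number. For a finite set $F$, let $A(F,n)$ be the antichain of size $n$ in $S/F$ with the least code. Both functions are partial, with $\Sigma^0_1$ graphs.

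Let $\varphi(\langle F,\rho\rangle,v)$ say that $t(\rho)$ and $A(F,t(\rho))$ are defined, that $v<t(\rho)$, and that the element of rank $v$ in $A(F,t(\rho))$ dominates $S/F$. Let $f$ be given by Lemma~\ref{miller}. There are two cases.

\textbf{Case 1.} There is $F$ such that $t(\rho)\leqslant f(\langle F,\rho\rangle)$ whenever $t(\rho)$ is defined. Then the set $L$ of all $\rho\in S$ with no proper extension in $S$ exists by $\Delta^0_1$-comprehension. It is an antichain, so we are done if it is infinite. Otherwise, iterating $t$ from a non-empty string of $S$ larger than all members of $L$ gives an infinite chain, and hence an infinite antichain.

\textbf{Case 2.} For every $F$, there is $\rho$ such that $t(\rho)$ is defined and $f(\langle F,\rho\rangle)<t(\rho)$. Search for such a $\rho$, and let $\nu(F)$ be the element of rank $f(\langle F,\rho\rangle)$ in $A(F,t(\rho))$. By Theorem~\ref{cgp}(3), $\nu(F)$ is defined whenever $S/F$ is infinite. When it is defined, it belongs to $S/F$, and by the choice of $f$ it does not dominate $S/F$.

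Let $F_0=\emptyset$, $\sigma_k=\nu(F_k)$ and $F_{k+1}=F_k\cup\{\sigma_k\}$. We claim that if $F_k$ is defined, then $S/F_k$ is infinite. Fix any string $z$ longer than all members of $F_k$. We show by $\Sigma^0_1$-induction on $j\leqslant k$ that $S/F_j$ has an element $\geqslant z$. For $j=0$ this holds since $S$ is infinite. Suppose $j<k$ and $z'\in S/F_j$ with $z'\geqslant z$. As $\sigma_j$ does not dominate $S/F_j$, some $y\in S/F_j$ with $y\geqslant z'$ does not extend $\sigma_j$. Since $y$ is longer than $\sigma_j$, we get $y\in S/F_{j+1}$. This proves the claim.

Thus if $F_k$ is defined, then so is $F_{k+1}$. By $\Sigma^0_1$-induction, every $F_k$ is defined. The strings $\sigma_k$ are pairwise incomparable and have increasing lengths, so they form an infinite antichain of $S$.
\end{proof}

Since $\RAN$ implies $\RRT$ over $\RCA$~\cite{cs}, Theorem~\ref{main-rrt} contains the implication from $\RAN$ to $\SAC$ of \cite[Proposition 3.7]{cgp}.

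\begin{corollary}
Over $\RCA$, $\TAC$ is strictly weaker than $\RRT$, and $\RRT+\BS$ implies $\TCAC$ and $\SHER$. The stable rainbow Ramsey theorem $\mathsf{SRRT}^2_2$ does not imply $\TAC$.
\end{corollary}
\begin{proof}
The implications follow from Theorems~\ref{main-rrt} and~\ref{cgp}(1). Strictness follows from Theorem~\ref{main-cons}, as $\RRT$ implies $\CS$~\cite{cs}. Finally, $\mathsf{SRRT}^2_2$ has an $\omega$-model containing only low sets~\cite{rainbow}, and Theorem~\ref{main-low} applies.
\end{proof}

\section{Conclusion}\label{sect:conclu}

Theorems~\ref{main-cons} and~\ref{main-low} settle Questions 8.1 and 8.2 of \cite{cgp}, and Question 8.3 was settled in \cite{lp}. We have not addressed Question 8.4, on computable reductions of Ramsey's theorem for pairs.

Every computable instance of $\TCAC$ has a $\Delta^0_2$ solution \cite[Theorem 6.2]{binns}, and also a low$_2$ solution, as this holds for Ramsey's theorem for pairs~\cite{cjs}. By Theorem~\ref{main-low}, neither bound can be improved to lowness.

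\begin{question}
Does every computable instance of $\TCAC$ have a solution which is both $\Delta^0_2$ and low$_2$?
\end{question}

The construction of Section~\ref{sect:low} shows that the jump of a solution is not computable from $\emptyset'$, but it gives no uniform witness of this fact.

\begin{question}
Is there a computable instance of $\TAC$ such that the jump of every solution computes a function which is DNC relative to $\emptyset'$?
\end{question}

\end{document}
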